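\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\B}{\mathsf B}
\newcommand{\divg}{\operatorname{div}}

\title[A short proof of the Beckmann--Talagrand inequality]
{A short proof of the Beckmann--Talagrand inequality on the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
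We give an elementary, self-contained proof that the Beckmann boundary of a
nonconstant Boolean function satisfies
\[
   \mathsf B(f)\ge \frac1{10}\operatorname{Var}(f)
   \sqrt{\log\!\left(1+\frac{1}{\sum_i\operatorname{Inf}_i(f)^2}\right)}.
\]
With an unspecified constant, this is a theorem of Ivanisvili, Xie and Zhang.
Their argument uses the Keller--Kindler theorem, a small-set estimate and a
division into cases. We replace all three by one inequality: the correlation of
$f$ under noise with parameter $1/3$ is at most
$(\sum_i\operatorname{Inf}_i(f)^2)^{1/4}$. It follows from a fourth-moment
computation. The constant $1/10$ cannot be raised to $0.213$.
\end{abstract}

\maketitle

\section{Introduction}

Give $\Omega_n=\{-1,1\}^n$ the uniform measure, and let $x^{\oplus i}$ be $x$
with the sign of $x_i$ reversed. For $f:\Omega_n\to\{-1,1\}$, write
\[
   \Inf_i(f)=\Pr[f(x)\ne f(x^{\oplus i})],
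   \qquad M(f)=\sum_{i=1}^n\Inf_i(f)^2 .
\]
With $A=\{f=1\}$, let $h_A(x)$ count the indices $i$ for which $x\in A$ and
$x^{\oplus i}\notin A$. Talagrand \cite{Tal93} bounded $\E\sqrt{h_A}$ from below
by a multiple of $\Var(f)\sqrt{\log(e/\Var(f))}$, and conjectured in
\cite{Tal97} that
\begin{equation}\label{eq:conj}
   \E\sqrt{h_A}\ge c\,\Var(f)\sqrt{\log\!\left(1+\frac1{M(f)}\right)} .
\end{equation}
The two-sided version, with $h_A+h_{A^c}$ in place of $h_A$, is due to Eldan and
Gross \cite{EG}; semigroup proofs of it appear in \cite{RvH,IZ,CL,HL}. Eldan,
Kindler, Lifshitz and Minzer \cite{EKLM} proved \eqref{eq:conj} in a colored
form, in which each boundary edge is charged to either one of its endpoints.

Ivanisvili, Xie and Zhang \cite{IXZ} strengthened these results by passing to a
smaller boundary. For a function $g$ and a vector field $V:\Omega_n\to\R^n$, set
\[
   D_ig(x)=\frac{g(x)-g(x^{\oplus i})}2,\qquad L=\sum_iD_i,\qquad
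   \divg V(x)=\sum_i\big(V_i(x)-V_i(x^{\oplus i})\big).
\]
Their \emph{Beckmann boundary} is
\[
   \B(f)=\inf\big\{\E|V|:\ \divg V=Lf\big\},
\]
where $|\cdot|$ is the Euclidean norm. The field $V_i=D_if/2$ shows that $\B(f)$
is finite. We reprove their main result \cite[Theorem~1.1]{IXZ}, with an
explicit constant.

\begin{theorem}[Beckmann--Talagrand inequality]\label{thm:main}
If $n\ge1$ and $f:\Omega_n\to\{-1,1\}$ is not constant, then
\begin{equation}\label{eq:main}
   \B(f)\ge\frac1{10}\Var(f)\sqrt{\log\!\left(1+\frac1{M(f)}\right)} .
\end{equation}
\end{theorem}

The argument concerns a single polynomial, the noise correlation
\begin{equation}\label{eq:Phi}
   \Phi(r)=\frac1{\Var(f)}\sum_{S\ne\varnothing}r^{|S|}\widehat f(S)^2,
   \qquad 0\le r\le1 .
\end{equation}
We show that
\begin{equation}\label{eq:two}
   1-\Phi(r)\le\frac{2\B(f)}{\Var(f)}\arccos r
   \qquad\text{and}\qquad
   \Phi(1/3)^4\le M(f).
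\end{equation}
The first inequality keeps $\Phi$ from falling quickly when $\B(f)$ is small.
The second forces it to have fallen by $r=1/3$ when $M(f)$ is small. Jensen's
inequality, applied at the point where $\Phi=1/2$, turns them into
\eqref{eq:main}.

The first inequality in \eqref{eq:two} is the Beckmann--Poincar\'e inequality of
\cite{IXZ}, and Section~\ref{sec:poincare} reproduces its short proof. The
simplification is in everything that comes after it. The second inequality,
proved in Section~\ref{sec:third}, is the product of the two bounds
\begin{equation}\label{eq:factors}
   \Phi(1/3)^2\le\Var(f),\qquad \Phi(1/3)^2\le\frac{M(f)}{\Var(f)} .
\end{equation}
Neither factor is new. The first is small-set expansion, and the second is a
special case of a lemma of van Handel \cite{RvH,IZ}. Our point is that their
product, at this one noise parameter, is all that is needed. The variance
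cancels, so sets of small measure require no separate argument. At $r=1/3$,
hypercontractivity amounts to expanding a fourth power, so the general
Bonami--Beckner inequality is not required. Nor is the theorem of Keller and
Kindler \cite{KK}, on which the proof in \cite{IXZ} depends.

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and
Section~\ref{sec:relation} compares the argument with earlier ones. Two standard
lemmas are proved in Appendix~\ref{app}, so that no result from the literature
is assumed beyond the inequalities of Bessel, H\"older and Jensen.

\section{Notation}\label{sec:notation}

Logarithms are natural. We write $\ip gh=\E[gh]$, $\|g\|_p=(\E|g|^p)^{1/p}$ and
$Dg=(D_1g,\dots,D_ng)$. The characters $\chi_S(x)=\prod_{i\in S}x_i$ form an
orthonormal basis, and $\widehat g(S)=\ip g{\chi_S}$. The operators $D_i$, $L$
and the noise operator $T_r$ act on this basis by
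\[
   D_i\chi_S=\1_{i\in S}\chi_S,\qquad L\chi_S=|S|\chi_S,\qquad
   T_r\chi_S=r^{|S|}\chi_S .
\]
We abbreviate $T=T_{1/\sqrt3}$, so that $\|Tg\|_2^2=\ip g{T_{1/3}g}$.

From now on $f:\Omega_n\to\{-1,1\}$ is nonconstant, and
\[
   v=\Var(f)=\sum_{S\ne\varnothing}\widehat f(S)^2>0,\qquad M=M(f)>0 .
\]
Since $|D_if|\in\{0,1\}$, we have $\Inf_i(f)=\|D_if\|_1$. The numbers
$\widehat f(S)^2/v$, $S\ne\varnothing$, form a probability distribution, and
$\Phi(r)$ is the mean of $r^{|S|}$ under it. In particular,
\begin{equation}\label{eq:Phi-basic}
   \Phi(1)=1,\qquad \Phi(r)\le r,\qquad \Phi(r^p)\ge\Phi(r)^p\quad(p\ge1),
\end{equation}
the last by Jensen's inequality.

\section{The Beckmann--Poincar\'e inequality}\label{sec:poincare}

We start from a well-known gradient bound, whose proof is in
Appendix~\ref{app}.

\begin{lemma}[Gradient bound]\label{lem:gradient}
If $g:\Omega_n\to[-1,1]$ and $0<r<1$, then $|DT_rg|\le r/\sqrt{1-r^2}$ at every
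point of $\Omega_n$.
\end{lemma}

The next statement is \cite[Theorem~3.2]{IXZ} in the variable $r=e^{-t}$.

\begin{proposition}[Beckmann--Poincar\'e inequality]\label{prop:poincare}
For $0\le r\le1$,
\[
   1-\Phi(r)\le\frac{2\B(f)}v\arccos r .
\]
\end{proposition}

\begin{proof}
Let $\divg V=Lf$ and $0<s<1$. The substitution $x\mapsto x^{\oplus i}$ gives
$\ip{\divg V}{g}=2\E[V\cdot Dg]$ for every $g$. Hence, by
Lemma~\ref{lem:gradient},
\[
   v\,s\,\Phi'(s)=\ip{Lf}{T_sf}=2\E[V\cdot DT_sf]
   \le\frac{2s}{\sqrt{1-s^2}}\,\E|V| .
\]
Divide by $vs$, integrate over $r<s<1$, and take the infimum over $V$.
\end{proof}

\section{The noise correlation at one third}\label{sec:third}

The second standard ingredient, also proved in Appendix~\ref{app}, is Bonami's
fourth-moment inequality \cite{Bonami}.

\begin{lemma}[Fourth moment]\label{lem:bonami}
For every $h:\Omega_n\to\R$ we have $\|Th\|_4\le\|h\|_2$.
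\end{lemma}

\begin{proposition}[Correlation and influences]\label{prop:third}
We have $\Phi(1/3)^4\le M$.
\end{proposition}

\begin{proof}
Let $h:\Omega_n\to\R$. H\"older's inequality with exponents $2,4,4$, followed by
Lemma~\ref{lem:bonami} for the function $Th$, gives
\[
   \|Th\|_2^2\le\E\big[|h|^{1/2}\,|h|^{1/2}\,|T^2h|\big]
   \le\|h\|_1^{1/2}\|h\|_2^{1/2}\|T^2h\|_4
   \le\|h\|_1^{1/2}\|h\|_2^{1/2}\|Th\|_2 .
\]
Therefore
\begin{equation}\label{eq:nash}
   \|Th\|_2^2\le\|h\|_1\|h\|_2 .
\end{equation}

Apply this first to $g=f-\E f$. Since $f$ is Boolean, $|g|=fg$, so that
$\|g\|_1=\|g\|_2^2=v$. Thus
\begin{equation}\label{eq:first}
   v\,\Phi(1/3)=\|Tg\|_2^2\le v\sqrt v .
\end{equation}

Apply it next to the martingale differences
\[
   g_j=\sum_{S:\,\max S=j}\widehat f(S)\chi_S=\E[D_jf\mid x_1,\dots,x_j],
   \qquad 1\le j\le n .
\]
They sum to $g$ and have disjoint Fourier supports, and
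$\|g_j\|_1\le\|D_jf\|_1=\Inf_j(f)$. By \eqref{eq:nash} and Cauchy--Schwarz,
\begin{equation}\label{eq:second}
   v\,\Phi(1/3)=\sum_j\|Tg_j\|_2^2\le\sum_j\Inf_j(f)\|g_j\|_2\le\sqrt{Mv}.
\end{equation}
The product of \eqref{eq:first} and \eqref{eq:second} is
$v^2\Phi(1/3)^2\le v^2\sqrt M$.
\end{proof}

\section{Proof of the Beckmann--Talagrand inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By continuity and \eqref{eq:Phi-basic}, there is $r\in[1/2,1)$ with
$\Phi(r)=1/2$. Write $1/3=r^p$, where $p>1$. Proposition~\ref{prop:third} and
\eqref{eq:Phi-basic} give $M\ge\Phi(r^p)^4\ge16^{-p}$, and so
\[
   1+1/M\le1+16^p\le17^p .
\]
Now write $r=\cos\theta$ with $0<\theta<\pi/2$. Then $\theta\ge v/(4\B(f))$ by
Proposition~\ref{prop:poincare}, while
$\log(1/r)=\int_0^\theta\tan t\,dt\ge\theta^2/2$. Consequently,
\[
   \log(1+1/M)\le p\log17=\frac{\log3\,\log17}{\log(1/r)}
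   \le32\log3\,\log17\;\frac{\B(f)^2}{v^2}.
\]
Since $32\log3\,\log17<32\cdot1.1\cdot2.84<100$, this is \eqref{eq:main}.
\end{proof}

\begin{corollary}[One-sided boundary]\label{cor:one-sided}
Talagrand's inequality \eqref{eq:conj} holds with $c=1/10$.
\end{corollary}

\begin{proof}
The field $V_i(x)=\1_{\{x\in A,\ x^{\oplus i}\notin A\}}$ satisfies
$V_i(x)-V_i(x^{\oplus i})=D_if(x)$ and $|V|=\sqrt{h_A}$. Hence
$\B(f)\le\E\sqrt{h_A}$.
\end{proof}

\begin{remark}
The constant is within a factor $2.13$ of the best one. Take $A$ to be a single
point, as in \cite[Proposition~5.2]{IXZ}. Then $\B(f)\le\E\sqrt{h_A}=2^{-n}\sqrt n$,
while $v=2^{2-n}(1-2^{-n})$ and $M=n4^{1-n}$. Letting $n\to\infty$ shows that no
constant above $1/(4\sqrt{\log4})=0.2123\ldots$ is admissible in
\eqref{eq:main}.
\end{remark}

\begin{remark}
In the proof of Theorem~\ref{thm:main}, $M$ may be replaced by any upper bound
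for $\Phi(1/3)^4$. By \eqref{eq:first}, $v^2$ is one such bound. Thus
$\B(f)\ge\frac1{10}v\sqrt{\log(1+v^{-2})}$, which contains Talagrand's
inequality from \cite{Tal93}.
\end{remark}

\section{Relation to earlier proofs}\label{sec:relation}

The only previous proof of Theorem~\ref{thm:main} that we know is the one in
\cite{IXZ}. Besides Proposition~\ref{prop:poincare}, it quotes a low-degree
estimate for small sets and the theorem of Keller and Kindler \cite{KK}, a
quantitative form of the noise sensitivity theorem of Benjamini, Kalai and
Schramm \cite{BKS}. The latter is used to bound the Fourier weight up to degree
$a_1\log(1/M)$ by $M^{a_2}$, for some constants $a_1,a_2>0$ and small $M$. This
says nothing when $v\le M^{a_2}$, and the proof accordingly has three cases.
Proposition~\ref{prop:third} gives instead
\[
   \sum_{1\le|S|\le d}\widehat f(S)^2\le3^d\,v\,\Phi(1/3)\le3^d\,v\,M^{1/4}
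   \qquad(d\ge1).
\]
This contains the tail bound just described, with the additional factor $v$ that
makes the cases unnecessary.

The work closest to Section~\ref{sec:third} concerns the two-sided inequality.
Van Handel's lemma, recorded in \cite{RvH} and reproved in
\cite[Section~2]{IZ}, states that
\begin{equation}\label{eq:vH}
   \Phi(r)\le(M/v)^{\frac{1-r}{1+r}},\qquad 0<r\le1 .
\end{equation}
Our \eqref{eq:second} is the case $r=1/3$, with the same martingale proof. The
martingale decomposition had been used with the logarithmic Sobolev inequality
by Rossignol \cite{Rossignol} and by Falik and Samorodnitsky \cite{FS}, and a
variant without martingales is given in \cite{AHT}. The corresponding extension
of \eqref{eq:first} appears in \cite[Section~3]{IZ}. Chang and Li \cite{CL}
treat both estimates in one framework, based on hypercontractivity and
log-convexity, and Han and Li \cite{HL} extend it to higher derivatives. The
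Jensen step in \eqref{eq:Phi-basic} is an instance of such log-convexity.

One could therefore already shorten the proof in \cite{IXZ} by following these
papers. On the route of \cite{IZ}, one applies \eqref{eq:vH} at a value of $r$
that tends to $1$ as $M/v\to0$, and derives it from the full family of
Bonami--Beckner inequalities $\|T_\rho h\|_2\le\|h\|_{1+\rho^2}$. The outcome is
a bound with $\log(v/M)$ in place of $\log(1/M)$. A second isoperimetric
inequality, with $\log(e/v)$, is then needed, and the two are combined according
to the sizes of $M$ and $v$. The present proof is shorter than this route in
three places. Lemma~\ref{lem:bonami} replaces the Bonami--Beckner theorem.
Multiplying the bounds \eqref{eq:factors} replaces the second isoperimetric
inequality and the comparison of $M$ with $v$. Finally, defining $r$ by
$\Phi(r)=1/2$ removes both the optimization in $r$ and the separate treatment of
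large $M$.

\appendix

\section{Proofs of the two standard lemmas}\label{app}

The first proof uses the derivative formula of Ivanisvili, van Handel and
Volberg \cite[Lemma~2.1]{IVHV}, in the same way as \cite{IXZ}. The second is the
usual induction; see \cite[Chapter~9]{ODonnell}.

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Fix $x$, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent signs of
mean $r$. The variables $\delta_i=(\varepsilon_i-r)/\sqrt{1-r^2}$ are centered
and orthonormal, and $\E[\delta_i\varepsilon_i]=\sqrt{1-r^2}$. Writing
$x\varepsilon=(x_i\varepsilon_i)_i$, we get
\[
   \E_\varepsilon[\delta_i\chi_S(x\varepsilon)]
   =\1_{i\in S}\sqrt{1-r^2}\,r^{|S|-1}\chi_S(x)
   =\frac{\sqrt{1-r^2}}r\,D_iT_r\chi_S(x).
\]
By linearity, the two outer expressions remain equal when $\chi_S$ is replaced
by $g$. Bessel's inequality now gives
\[
   \frac{1-r^2}{r^2}\,|DT_rg(x)|^2
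   =\sum_i\big(\E_\varepsilon[\delta_ig(x\varepsilon)]\big)^2
   \le\E_\varepsilon\,g(x\varepsilon)^2\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bonami}]
We use induction on $n$, the case $n=0$ being trivial. Write $h=a+x_nb$, where
$a$ and $b$ do not depend on $x_n$. Then $Th=Ta+x_nTb/\sqrt3$, and odd powers of
$x_n$ average to zero. By Cauchy--Schwarz and the induction hypothesis,
\begin{align*}
   \E(Th)^4&=\E(Ta)^4+2\E\big[(Ta)^2(Tb)^2\big]+\tfrac19\E(Tb)^4\\
   &\le\big(\|Ta\|_4^2+\|Tb\|_4^2\big)^2
   \le\big(\|a\|_2^2+\|b\|_2^2\big)^2=\|h\|_2^4 .\qedhere
\end{align*}
\end{proof}

\end{document}
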